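# A short proof that elliptic regularizations converge to maximal slope curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gobbino and Quattrocchi proved that minimizers of the weighted energy-dissipation functional in a complete metric space converge, up to subsequences, to maximal slope curves. We give a short, self-contained proof of their theorem under the same hypotheses. It uses no existence or stability theorem for gradient flows, no inner variations and no Γ-convergence. The limit is identified by one elementary alternative: either a nearby point has nearly the same energy and slope at most $L$, or one can descend at speed at most $L$ while losing energy at rate $L^2$. We also show by an example that completeness cannot be dropped.

## 1. Introduction

### The theorem

Let $(X,d)$ be a metric space and let $F:X\to[0,+\infty]$. The *descending slope* of $F$ is

$$
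|\nabla F|(x)=\limsup_{r\to0^+}\frac{F(x)-\inf\{F(y):d(x,y)\le r\}}{r}
$$

if $F(x)<\infty$, and $|\nabla F|(x)=+\infty$ otherwise.

A *curve* will always mean an element of $AC^2_{\rm loc}([0,\infty);X)$. This is a map $u:[0,\infty)\to X$ such that, for some $g\in L^2_{\rm loc}([0,\infty))$, we have $d(u(s),u(t))\le\int_s^t g$ whenever $s\le t$. The a.e. smallest such $g$ is the metric derivative $|u'|$ [1, Theorem 1.1.2]. A curve *from $x$* is one with $u(0)=x$.

A curve $u$ is a *maximal slope curve* if there is a nonincreasing $\psi:[0,\infty)\to\mathbb R$ such that $\psi(t)=F(u(t))$ for $t=0$ and for almost every $t>0$, and

$$
\frac12\int_s^t\Big(|u'|^2+|\nabla F|(u)^2\Big)\le\psi(s)-\psi(t)\qquad\text{for all }0\le s\le t.
$$

For $\varepsilon>0$, the *cost* of a curve is the weighted energy-dissipation functional

$$
I_\varepsilon(u)=\int_0^\infty\Big(\frac\varepsilon2|u'|(t)^2+F(u(t))\Big)\frac{e^{-t/\varepsilon}}{\varepsilon}\,dt .
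$$

The constant curve at $x$ has cost $F(x)$. We consider two hypotheses.

- **(H1)** $F$ is lower semicontinuous, and for every $M\in\mathbb R$ the bounded subsets of $\{F\le M\}$ are relatively compact.
- **(H2)** If $y_n\to y$ and the sequences $F(y_n)$ and $|\nabla F|(y_n)$ are bounded, then $F(y_n)\to F(y)$ and $|\nabla F|(y)\le\liminf_n|\nabla F|(y_n)$.

**Theorem** (Gobbino–Quattrocchi [7, Theorem 2.7]). *Let $X$ be complete, let $F:X\to[0,+\infty]$ satisfy (H1), and let $F(x_0)<\infty$.*

*(i) For every $\varepsilon>0$, the functional $I_\varepsilon$ has a minimizer among the curves from $x_0$.*

*(ii) If $(\varepsilon_n)$ is a bounded sequence of positive numbers and $u_n$ is such a minimizer for $I_{\varepsilon_n}$, then a subsequence of $(u_n)$ converges to a curve $u$, uniformly on every $[0,T]$.*

*(iii) If moreover (H2) holds and $\varepsilon_n\to0$, then every such limit $u$ is a maximal slope curve from $x_0$.*

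### Previous work

Maximal slope curves were introduced by De Giorgi, Marino and Tosques [3]; see also [1, 10]. Variational elliptic regularization was used by Ilmanen [8] for mean curvature flow. Mielke and Stefanelli [11] proved its convergence for $\lambda$-convex energies in Hilbert spaces.

Rossi, Savaré, Segatti and Stefanelli [12] treated metric spaces, in a more general topological framework. In place of (H2), they assume that the relaxed slope is an upper gradient, and they obtain a maximal slope curve with respect to that slope. Both [12] and [7] pass to the limit through an asymptotic study of the value function $V_\varepsilon(x)=\inf\{I_\varepsilon(v):v(0)=x\}$.

To our knowledge, the only previous proof of the theorem as stated is that of [7]. After deriving an energy identity by inner variations, it proves (iii) in four stages.

1. It proves a Γ-liminf inequality for $V_\varepsilon$.
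2. It invokes the classical existence theorem for maximal slope curves and uses these curves as competitors for $V_\varepsilon$.
3. It rescales the competitors and runs two further limit arguments, one for their energies and one for their slopes.
4. It adapts the proof of a stability theorem for maximal slope curves, using a special variant of Fatou's lemma.

### What is new

We replace these stages by Lemma 3 and a single passage to the limit.

Competitors have to come from somewhere, since $X$ is not assumed to contain any nonconstant curve. Our observation is that they need not be gradient flows. A speed bound $L$ and a descent rate $L^2$, both fixed in advance, already give the sharp constant in the energy inequality. Such a curve is easy to construct, and the construction can only fail at a nearby point of slope at most $L$. Applying (H2) to these points identifies the limiting energy and bounds the limiting slope at the same time.

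The new contributions are Lemma 3 as an estimate for $I_\varepsilon$, the resulting proof of (iii), and the example in Section 5. The proof uses only the theorems of Arzelà–Ascoli and Helly, Fatou's lemma, and basic facts about weak convergence in $L^2$.

Several ingredients are known. Lemmas 1 and 2 are the compactness criterion and the dynamic programming identity of [12], for which we include direct proofs. Constructing descent curves by minimizing over small balls goes back at least to [10]. Penalizing by a multiple of the distance is Ekeland's idea [6], and our use of it is close to Ioffe's Basic Lemma [9] and to the construction of Drusvyatskiy, Ioffe and Lewis [5]. In related recent work, [2] uses an auxiliary time discretization in an elliptic regularization for currents, and [4] derives Ekeland-type principles from the existence of gradient flows.

In Sections 2–4, $X$ is complete, (H1) holds and $F(x_0)<\infty$.

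## 2. Existence and compactness

**Lemma 1.** *Let $u_n$ be curves from $x_0$ with $\sup_n\int_0^T\big(|u_n'|^2+F(u_n)\big)<\infty$ for every $T$. Then, along a subsequence, $u_n$ converges locally uniformly to a curve $u$, and $|u_n'|$ converges weakly in every $L^2(0,T)$ to a function $g\ge|u'|$.*

*Proof.* Fix $T$ and let $M$ be the supremum in the statement. By the Cauchy–Schwarz inequality,

$$
d(u_n(s),u_n(t))\le\sqrt{M|t-s|}\qquad\text{for } s,t\in[0,T].
$$

Let $0<\delta\le T$. For each $n$, every subinterval of $[0,T]$ of length $\delta$ contains a time $s$ with $F(u_n(s))\le M/\delta$. Hence every point of $\bigcup_n u_n([0,T])$ lies within distance $\sqrt{M\delta}$ of the compact set

$$
\{y: F(y)\le M/\delta,\ d(x_0,y)\le\sqrt{MT}\}.
$$

Since $\delta$ is arbitrary, $\bigcup_n u_n([0,T])$ is totally bounded. Its closure is compact because $X$ is complete.

By Arzelà–Ascoli, weak compactness in $L^2$ and a diagonal argument in $T$, a subsequence satisfies $u_n\to u$ locally uniformly and $|u_n'|\rightharpoonup g$ in every $L^2(0,T)$. The inequality $d(u_n(s),u_n(t))\le\int_s^t|u_n'|$ passes to the limit, so $u$ is a curve and $|u'|\le g$. ∎

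**Proof of (i).** The infimum is at most $F(x_0)$, and the weight $e^{-t/\varepsilon}$ is bounded away from zero on each $[0,T]$. So Lemma 1 applies to a minimizing sequence $(u_n)$ and gives a limit curve $u$ from $x_0$. By weak lower semicontinuity of the weighted $L^2$ norm, lower semicontinuity of $F$ and Fatou's lemma,

$$
\int_0^T\Big(\frac\varepsilon2|u'|^2+F(u)\Big)\frac{e^{-t/\varepsilon}}\varepsilon\,dt\le\lim_n I_\varepsilon(u_n).
$$

Letting $T\to\infty$ shows that $u$ is a minimizer. ∎

**Lemma 2.** *Let $u$ minimize $I_\varepsilon$ among the curves from $x_0$, and set*

$$
E(t)=I_\varepsilon\big(u(t+\cdot)\big),\qquad G(t)=\frac2\varepsilon\big(F(u(t))-E(t)\big).
$$

*Then $G\ge0$, the function $E$ is nonincreasing with values in $[0,F(x_0)]$, and for all $0\le s\le t$,*

$$
E(t)\le I_\varepsilon(v)\quad\text{for every curve $v$ from }u(t), \tag{1}
$$

$$
\frac12\int_s^t\big(|u'|^2+G\big)=E(s)-E(t). \tag{2}
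$$

*Proof.* Since $I_\varepsilon(u)<\infty$, the function

$$
E(t)=e^{t/\varepsilon}\int_t^\infty\Big(\frac12|u'|(r)^2+\frac1\varepsilon F(u(r))\Big)e^{-r/\varepsilon}\,dr
$$

is finite and locally absolutely continuous. The product rule gives $E'=-\frac12(|u'|^2+G)$ almost everywhere, which is (2).

The curve that follows $u$ up to time $t$ and then follows $v$ has cost $I_\varepsilon(u)+e^{-t/\varepsilon}\big(I_\varepsilon(v)-E(t)\big)$. So minimality gives (1). Taking $v$ constant in (1) gives $G\ge0$. By (2), $E$ is then nonincreasing, and $0\le E\le E(0)\le F(x_0)$. ∎

**Proof of (ii).** A minimizer $u$ of $I_\varepsilon$ satisfies $\int_0^\infty(|u'|^2+G)\le2F(x_0)$ by Lemma 2. Since $F(u)=E+\frac\varepsilon2G$, it follows that

$$
\int_0^T\big(|u'|^2+F(u)\big)\le(2+T+\varepsilon)F(x_0).
$$

As $(\varepsilon_n)$ is bounded, Lemma 1 applies to $(u_n)$. ∎

## 3. A point of small slope or a cheap curve

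**Lemma 3.** *Let $F(x)<\infty$ and let $L,\tau,\varepsilon>0$. At least one of the following holds.*

*(a) There is a point $y$ with*

$$
|\nabla F|(y)\le L\qquad\text{and}\qquad L\,d(x,y)\le F(x)-F(y)\le L^2\tau .
$$

*(b) There is a curve $v$ from $x$ with*

$$
I_\varepsilon(v)\le F(x)-\frac\varepsilon2L^2\big(1-e^{-\tau/\varepsilon}\big).
$$

*Proof.* Suppose that (a) fails. The set

$$
K=\{y:F(y)+L\,d(x,y)\le F(x)\}
$$

is closed, bounded and contained in a sublevel set of $F$, so it is compact.

*Discrete descent.* Fix $j\in\mathbb N$ and put $h=2^{-j}\tau$. Let $z_0=x$, and let $z_{k+1}$ minimize $F+L\,d(z_k,\cdot)$ on the closed ball with centre $z_k$ and radius $Lh$. A minimizer exists by (H1). Comparison with the centre gives

$$
F(z_{k+1})+L\,d(z_k,z_{k+1})\le F(z_k). \tag{3}
$$

By summation and the triangle inequality, every $z_k$ lies in $K$. We claim that

$$
F(z_k)\le F(x)-L^2kh\qquad\text{for }0\le k\le2^j. \tag{4}
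$$

This holds for $k=0$. Suppose it holds for some $k<2^j$.

- If $d(z_k,z_{k+1})=Lh$, then (4) for $k+1$ follows from (3).
- If $d(z_k,z_{k+1})<Lh$, then $z_{k+1}$ is a local minimizer of $F+L\,d(z_k,\cdot)$ in $X$. Thus $F(z_{k+1})-F(w)\le L\,d(z_{k+1},w)$ for all $w$ near $z_{k+1}$, and so $|\nabla F|(z_{k+1})\le L$. Since $z_{k+1}\in K$ and (a) fails, we must have $F(z_{k+1})<F(x)-L^2\tau$. This implies (4) for $k+1$, because $(k+1)h\le\tau$.

*The competitor.* For each $j$, the map $kh\mapsto z_k$ is $L$-Lipschitz from the $j$-th dyadic grid of $[0,\tau]$ into the compact set $K$. A diagonal subsequence of these maps converges at every dyadic point. The limit extends to an $L$-Lipschitz map $v:[0,\tau]\to K$ with $v(0)=x$. By (4) and lower semicontinuity,

$$
F(v(t))\le F(x)-L^2t,
$$

first at the dyadic points and then on all of $[0,\tau]$. Put $v(t)=v(\tau)$ for $t>\tau$. Then

$$
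I_\varepsilon(v)\le F(x)+\frac{L^2}2\int_0^\tau e^{-t/\varepsilon}\,dt-L^2\int_0^\infty\min\{t,\tau\}\,\frac{e^{-t/\varepsilon}}\varepsilon\,dt .
$$

Both integrals equal $\varepsilon(1-e^{-\tau/\varepsilon})$, so (b) holds. ∎

## 4. Identification of the limit

**Proof of (iii).** Relabel the sequence so that $u_n\to u$, and let $E_n$ and $G_n$ be the functions of Lemma 2. By Lemma 1 and Helly's selection theorem, we may pass to a further subsequence such that $|u_n'|\rightharpoonup g\ge|u'|$ in every $L^2(0,T)$, and $E_n$ converges everywhere to a nonincreasing function $\psi:[0,\infty)\to[0,F(x_0)]$.

Put $G_\infty=\liminf_nG_n$. By (2), weak lower semicontinuity of the norm and Fatou's lemma,

$$
\frac12\int_s^t\big(|u'|^2+G_\infty\big)\le\psi(s)-\psi(t)\qquad\text{for all }0\le s\le t. \tag{5}
$$

In particular, $G_\infty$ is finite almost everywhere. We claim that whenever $G_\infty(t)<\infty$,

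$$
F(u(t))=\psi(t)\qquad\text{and}\qquad|\nabla F|(u(t))^2\le G_\infty(t). \tag{6}
$$

Fix such a $t$ and any $L>\sqrt{G_\infty(t)}$. Put $x_n=u_n(t)$ and $\tau_n=\sqrt{\varepsilon_n}$. Since $\tau_n/\varepsilon_n\to\infty$, the inequality

$$
G_n(t)<L^2\big(1-e^{-\tau_n/\varepsilon_n}\big)
$$

holds for infinitely many $n$. Consider only these $n$. Then $F(x_n)=E_n(t)+\frac{\varepsilon_n}2G_n(t)$ is finite and tends to $\psi(t)$. By (1), every curve $v$ from $x_n$ satisfies

$$
I_{\varepsilon_n}(v)\ge F(x_n)-\frac{\varepsilon_n}2G_n(t)>F(x_n)-\frac{\varepsilon_n}2L^2\big(1-e^{-\tau_n/\varepsilon_n}\big).
$$

This excludes alternative (b) of Lemma 3. Hence there are points $y_n$ with

$$
|\nabla F|(y_n)\le L\qquad\text{and}\qquad L\,d(x_n,y_n)\le F(x_n)-F(y_n)\le L^2\tau_n .
$$

Since $\tau_n\to0$, we get $y_n\to u(t)$ and $F(y_n)\to\psi(t)$. Now (H2) gives $F(u(t))=\psi(t)$ and $|\nabla F|(u(t))\le L$. Letting $L\downarrow\sqrt{G_\infty(t)}$ proves (6).

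The function $|\nabla F|\circ u$ is measurable. Indeed, for $c\in\mathbb R$ the set $\{|\nabla F|\le c\}$ is the union over $m\in\mathbb N$ of the sets $\{|\nabla F|\le c,\ F\le m\}$, which are closed by (H2).

Finally, redefine $\psi(0)=F(x_0)$. This can only increase $\psi(0)$, so $\psi$ remains nonincreasing and (5) remains true. Together, (5) and (6) show that $u$ is a maximal slope curve from $x_0$. ∎

This completes the proof of the theorem.

## 5. Two remarks on completeness

**Completeness cannot be dropped from the theorem.** This answers Open problem 6.1 of [7]. Take $X=\mathbb R^2\setminus\{(0,0)\}$ with the Euclidean distance, $x_0=(-1,0)$, $\varepsilon=1$, and

$$
F(a,b)=\begin{cases}|a|^{-1/2}+20&\text{if }a<0,\\ +\infty&\text{if }a=0,\\ a^{-1/2}&\text{if }a>0.\end{cases}
$$

Each sublevel set of $F$ is closed in $\mathbb R^2$ and stays away from the line $a=0$. Off that line $F$ is smooth. So (H1) and (H2) hold.

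The curve $t\mapsto(t-1,t)$ has cost

$$
1+\int_0^\infty|t-1|^{-1/2}e^{-t}\,dt+20(1-e^{-1})\le6+20(1-e^{-1})<20.
$$

A curve $(a(t),b(t))$ from $x_0$ with $b\equiv0$ cannot reach $a=0$, so it costs at least $20$. A minimizer would therefore have $\int_0^\infty b'(t)^2e^{-t}\,dt>0$. But then $(a(t),\delta t)$ is a curve in $X$ from $x_0$ with strictly smaller cost, for small $\delta>0$. Hence (i) fails.

**The classical existence theorem is a corollary.** The existence of maximal slope curves under (H1) and (H2) is an input in [7]. Here it is a consequence, even when $X$ is not complete.

Extend $F$ by $+\infty$ to the completion of $X$. The slope at points of $X$ is unchanged. By (H1), a Cauchy sequence with bounded energy converges in $X$, so the extension still satisfies (H1) and (H2). The theorem gives a maximal slope curve $u$ from $x_0$ in the completion. It satisfies $F(u(t))\le F(x_0)$ almost everywhere, hence everywhere by lower semicontinuity. Therefore $u$ stays in $X$.
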